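\documentclass[letterpaper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\ba}{\mathbf a}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bone}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
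\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}
\DeclarePairedDelimiter{\brackets}{\lbrack}{\rbrack}
\DeclareMathOperator{\Var}{Var}

\title[The minimum modulus problem for real residue systems]{The minimum
modulus problem, real residue systems, and Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hough answered Erd{\H o}s's minimum modulus problem by showing that the
  least modulus of a covering system with distinct moduli is bounded. We
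  prove that the answer is reversed when the moduli may be real: For every
  $\eps>0$, the real line is a finite union of sets
  $a_i+[-\eps,\eps]+n_i\ZZ$ whose moduli $n_i$ are arbitrarily large and
  arbitrarily far apart. The moduli can be confined to any real Bohr set
  and to a range $[M,M^{1+\eta}]$. In particular, the integers are covered
  by finitely many Beatty sequences whose moduli are arbitrarily close to
  distinct, arbitrarily large odd integers.

  We also show that the lower bound of Filaseta, Ford, Konyagin, Pomerance,
  and Yu for the uncovered density fails by an arbitrary power for real
  moduli, and we answer a question of Hesseling and Ram\'irez by
  determining the $\eps$ for which Rogers's theorem extends to real
  residues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The minimum modulus problem with real moduli}

For $\eps>0$, residues $\ba\in\RR^\ell$, and moduli $\bn\in\RR_{>0}^\ell$,
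consider the \emph{real residue system}
\begin{equation*}
  R(\eps,\ba,\bn)=\bigcup_{i=1}^\ell\parens*{a_i+[-\eps,\eps]+n_i\ZZ}.
\end{equation*}
Hesseling and Ram\'irez~\cite[2026]{HR} introduced these sets, with integer
moduli, as a tool for constructing inhomogeneous Duffin--Schaeffer
examples, and they proposed allowing the moduli to be real as well. When
$\eps=1/2$ and the residues and moduli are integers, the equation
$R(\eps,\ba,\bn)=\RR$ says that the classes $a_i+n_i\ZZ$ cover $\ZZ$, that
is, that they form a \emph{covering system}.

Erd{\H o}s~\cite[1950]{Erdos} asked whether a covering system with distinct
moduli can have an arbitrarily large least modulus. Building on work of
Filaseta, Ford, Konyagin, Pomerance, and Yu~\cite[2007]{FFKPY},
Hough~\cite[2015]{Hough} showed that it cannot: the least modulus is at
most $10^{16}$. The bound was lowered to $616000$ by Balister, Bollob\'as,
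Morris, Sahasrabudhe, and Tiba~\cite[2022]{BBMST}, and again by Dai, Li,
Li, and Yi~\cite[2026]{DLLY}. Real residues and longer intervals do not
change the answer. Indeed, if the $n_i$ are distinct integers and
$R(\eps,\ba,\bn)=\RR$, then intersecting with $\ZZ$ gives a covering system
in which no modulus occurs more than $2\eps+1$ times. By a theorem of
Klein, Koukoulopoulos, and Lemieux~\cite[Theorem~3]{KKL}, its least modulus
is bounded in terms of $\eps$.

In this paper, we solve the minimum modulus problem for real moduli. Here
the counterpart of distinctness is separation: the moduli are
\emph{$G$-separated} if $\abs{n_i-n_j}\geq G$ whenever $i\neq j$. By a
\emph{real Bohr set} we mean a nonempty set of the form
\begin{equation*}
  \Omega=\set{t\in\RR:\norm{t\bw-\bv}<\rho},
\end{equation*}
where $\bw,\bv\in\RR^s$, $\rho>0$, and $\norm{\cdot}$ is the distance to
$\ZZ^s$. Examples are $\RR$ itself and the set of real numbers lying within
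a given distance of an arithmetic progression.

\begin{theorem}[Real coverings with large minimum modulus]\label{thm:main}
  Let $\eps,\eta>0$, let $G\geq 1$, and let $\Omega$ be a real Bohr set.
  For every sufficiently large $M$, there is a real residue system with
  \begin{equation*}
    R(\eps,\ba,\bn)=\RR
  \end{equation*}
  whose moduli are $G$-separated and lie in $\Omega\cap[M,M^{1+\eta}]$. The
  moduli can be taken to be all rational, or all irrational.
\end{theorem}

This has a consequence for coverings of the integers. The \emph{Beatty
sequence} with modulus $n\geq 1$ and residue $a\in\RR$ is
\begin{equation*}
  S(n,a)=\set{\floor{a+nk}:k\in\ZZ}.
\end{equation*}
It has density $1/n$, and it is a residue class modulo $n$ when $n$ is an
integer. Coverings by Beatty sequences have been studied mainly in the
exact case, where all integers are covered equally often; see
Graham~\cite{Graham} and Hegarty~\cite{Hegarty}. We know of no earlier
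treatment of their minimum modulus problem.

\begin{corollary}[Instability of Hough's theorem]\label{cor:beatty}
  Let $\eta,M>0$, and let $b\in\ZZ$ and $h\in\NN$. There are distinct
  integers $m_1,\dots,m_\ell>M$, all congruent to $b$ modulo $h$, and real
  numbers $a_i,n_i$ with $\abs{n_i-m_i}<\eta$, such that
  \begin{equation*}
    \ZZ=\bigcup_{i=1}^\ell S(n_i,a_i).
  \end{equation*}
\end{corollary}

\begin{remark*}
  If one insists that $n_i=m_i$, then Hough's theorem rules this out for
  large $M$. The case $b=1$, $h=2$ is an analogue of the odd covering
  problem of Erd{\H o}s and Selfridge. That problem concerns integer
  moduli, and the corollary does not settle it. By~\cite[Theorem~1.2]{DLLY},
  a covering system with distinct odd moduli must have a modulus of at
  most $9$.
\end{remark*}

The proof of Theorem~\ref{thm:main} has three ingredients. First,
Dirichlet's approximation theorem gives, at every scale $Q$, an economical
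covering of the line with the moduli $Q^2/q$ $(q\leq Q)$. These moduli are
repeated and crowded together. Second, each progression in that covering
can be replaced by sparse subprogressions which exhaust all but an
arbitrarily small part of it, at a cost that does not depend on how small
that part is. The result is a block which almost covers the line, and whose
moduli are spread thinly enough to be interleaved with those of a constant
times $\log M$ other blocks. Third, all of the blocks can be given a common
period of size $M^{O(1)}$. After they are translated independently, the
uncovered set has measure less than $1$ per period, and it disappears when
the intervals are lengthened by $1$.

The second ingredient adapts the construction in~\cite[Section~10]{BBMST}
of integer systems with bounded reciprocal sum and small uncovered density.
The device of translating at random and then enlarging is familiar from
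Rogers's work on coverings of space~\cite{Rogers}. As in~\cite{HR}, the
subprogressions are indexed by primes satisfying a Bohr condition.

\subsection{The density of a real residue system}

Confirming a conjecture of Erd{\H o}s and Graham, Filaseta \emph{et
al.}~\cite[Theorem~B]{FFKPY} proved that, for fixed $K>1$, residue classes
with distinct moduli in $(N,KN]$ leave uncovered a set of density at least
$1/K-o(1)$ as $N\to\infty$. Thus no choice of residues does asymptotically
better than a random one. With real moduli one can do better by any power.
We write $d(E)$ for the density of a periodic subset $E$ of $\RR$ or of
$\ZZ$.

\begin{theorem}[Moduli of bounded ratio]\label{thm:density}
  Let $A\geq 1$. If $K$ and $N$ are sufficiently large in terms of $A$,
  then there is a periodic real residue system with $1$-separated moduli in
  $(N,KN]$ such that
  \begin{equation*}
    d\parens*{\RR\setminus R(1/2,\ba,\bn)}\leq K^{-A}.
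  \end{equation*}
\end{theorem}

At the other extreme is the question of how little a system can cover.
Rogers's theorem~\cite[pp.~242--244]{HalberstamRoth} says that
\begin{equation}\label{eq:rogers}
  d\parens[\Big]{\bigcup_{i=1}^\ell(a_i+n_i\ZZ)}\geq
  d\parens[\Big]{\bigcup_{i=1}^\ell n_i\ZZ}
  \qquad(\ba\in\ZZ^\ell,\ \bn\in\NN^\ell).
\end{equation}
Hesseling and Ram\'irez extended it to real residues when $\eps=2^{-k}$
with $k\in\NN$, and they asked about general $\eps$ and about real
moduli~\cite[Theorem~1.2 and Problem~1.6]{HR}. Both questions have short
answers.

\begin{theorem}[The range of Rogers's theorem]\label{thm:rogers}
  Let $\eps>0$. The inequality
  \begin{equation*}
    d(R(\eps,\ba,\bn))\geq d(R(\eps,\bzero,\bn))
  \end{equation*}
  holds for all $\ell\in\NN$, $\bn\in\NN^\ell$, and $\ba\in\RR^\ell$ if and
  only if $\eps\leq 1/2$. If real moduli are allowed, it fails for every
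  $\eps$.
\end{theorem}

\subsection{Further discussion and questions}

Since $\eta$ is arbitrary, Theorem~\ref{thm:main} gives coverings with
least modulus at least $M$ and $\sum 1/n_i=o(\log M)$. We do not know how
much smaller this sum can be.

\begin{problem}
  Fix $\eps>0$. Are there coverings $R(\eps,\ba,\bn)=\RR$ with
  $1$-separated, arbitrarily large moduli and with $\sum 1/n_i$ bounded?
  Can the ratio of the largest modulus to the smallest be bounded?
\end{problem}

The almost periodicity of $\Omega$ is used to ensure that a typical real
number has many prime multiples in $\Omega$. Our argument does not apply to
general sets of positive density, nor to sparse ones.

\begin{problem}
  Does Corollary~\ref{cor:beatty} hold with the $m_i$ drawn from an
  arbitrary set of positive density? Does it hold with the $m_i$ prime?
\end{problem}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:density}}

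Both theorems follow from the next proposition, which is proved in
Section~\ref{sec:prop}.

\begin{proposition}\label{prop:main}
  Let $\Omega$ be a real Bohr set and let $G,A\geq 1$. There exist
  $\Gamma>1$, $C\geq 1$, $L\in\NN$, and $M_0\geq 1$ with the following
  property. For every $M\geq M_0$, every $J\in\NN$, and every real
  $\Pi\geq(M\Gamma^J)^4$, there is a real residue system such that
  \begin{enumerate}[label=\alph*)]
  \item the moduli are $G$-separated and lie in
    $\Omega\cap[M,CM\Gamma^J]$;
  \item $L\Pi$ is an integer multiple of every modulus;
  \item $d(\RR\setminus R(1/2,\ba,\bn))\leq\Gamma^{-AJ}$.
  \end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
  Proposition~\ref{prop:main}]
  We may suppose that $\eta\leq 1$. Take $\Gamma,C,L$ from the proposition,
  applied to the real Bohr set $\eps^{-1}\Omega$, the separation
  $\max\set{1,G/\eps}$, and $A=16/\eta$. For large $M$, put
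  \begin{equation*}
    J=\floor*{\frac{\eta\log M}{2\log\Gamma}}
  \end{equation*}
  and choose any $\Pi\in[M^7,2M^7]$. Since
  $(\eps^{-1}M\Gamma^J)^4\leq\eps^{-4}M^6\leq\Pi$, the proposition applies
  with $M/\eps$ in place of $M$. The resulting set
  $U=\RR\setminus R(1/2,\ba,\bn)$ has period $L\Pi\geq 1$, and its measure
  in one period is at most
  \begin{equation*}
    L\Pi\,\Gamma^{-AJ}\leq 2LM^7\cdot\Gamma^AM^{-8}<1.
  \end{equation*}
  Therefore $U$ contains no interval of length $1$. But if some $t$ were
  not in $R(1,\ba,\bn)$, then $U$ would contain $[t-1/2,t+1/2]$. Hence
  $R(1,\ba,\bn)=\RR$, and dilating gives $R(\eps,\eps\ba,\eps\bn)=\RR$.

  The moduli $\eps n_i$ are $G$-separated, lie in $\Omega$, and satisfy
  \begin{equation*}
    M\leq\eps n_i\leq CM^{1+\eta/2}\leq M^{1+\eta}.
  \end{equation*}
  They are rational multiples of $\eps\Pi$, which we are free to make
  rational or irrational.
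\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beatty}]
  We may suppose that $\eta<1/2$. Apply Theorem~\ref{thm:main} with
  $\eps=1/4$, $G=1$, and $\Omega=\set{t:\norm{(t-b)/h}<\eta/h}$, taking the
  moduli larger than $M+1$. Each $n_i$ is within $\eta$ of some
  $m_i\in b+h\ZZ$, and separation makes the $m_i$ distinct. For every
  $m\in\ZZ$, there are $i$ and $k\in\ZZ$ with
  $\abs{m+1/2-a_i-n_ik}\leq 1/4$, and then $m=\floor{a_i+n_ik}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}, assuming
  Proposition~\ref{prop:main}]
  Apply the proposition with $\Omega=\RR$, $G=1$, and $2A$ in place of $A$.
  Let $M=2N$, and let $J$ be the largest integer with $2C\Gamma^J\leq K$.
  For large $K$ we have $J\geq 1$ and
  $\Gamma^J\geq K/(2C\Gamma)\geq K^{1/2}$. The moduli lie in $[2N,KN]$, and
  the uncovered density is at most $\Gamma^{-2AJ}\leq K^{-A}$.
\end{proof}

\section{Almost-coverings}

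\subsection{Almost-coverings of the line from Dirichlet's theorem}

For real numbers $Q\geq 1$ and $0<\delta<1$, let
\begin{equation*}
  \calB(Q,\delta)=\set*{(q,u)\in\ZZ^2:\delta Q<q\leq Q,\
  \abs{u}\leq 2Q/q}.
\end{equation*}
We give the pair $(q,u)$ the \emph{weight} $q/Q^2$. For each $q$,
\begin{equation}\label{eq:offsets}
  \#\set{u:(q,u)\in\calB(Q,\delta)}\leq\frac{5Q}{q}.
\end{equation}
So the pairs with a given $q$ number at most $5/\delta$ and have total
weight at most $5/Q$, and all of $\calB(Q,\delta)$ has weight at most $5$.

\begin{lemma}\label{lem:dirichlet}
  If $0<P\leq Q^2$, then the complement of
  \begin{equation*}
    \bigcup_{(q,u)\in\calB(Q,\delta)}
    \parens*{u+\brackets*{-\frac12,\frac12}+\frac{P}{q}\ZZ}
  \end{equation*}
  has density at most $2\delta$.
\end{lemma}

\begin{proof}
  Let $t\in\RR$. By Dirichlet's theorem, there are integers $b$ and
  $1\leq q\leq Q$ with $\abs{qt/P-b}<1/Q$. The set of $t$ for which this
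  inequality has a solution with $q\leq\delta Q$ has density at most
  $\delta Q\cdot 2/Q=2\delta$. For any other $t$, we have $q>\delta Q$ and
  \begin{equation*}
    \abs*{t-\frac{bP}{q}}<\frac{P}{qQ}\leq\frac{Q}{q}.
  \end{equation*}
  An integer $u$ nearest to $t-bP/q$ satisfies
  $\abs{u}\leq Q/q+1/2\leq 2Q/q$, so $t$ lies in the union.
\end{proof}

\subsection{Almost-coverings of a progression}

A \emph{ladder of height $r$} is a sequence $\calP_0,\dots,\calP_{r-1}$ of
finite sets of primes. It determines the integers
\begin{equation*}
  L_0=1,\qquad L_{i+1}=L_i\prod_{p\in\calP_i}p\qquad(0\leq i<r).
\end{equation*}
Call a family of subsets $\calS_i\subset\calP_i$ $(0\leq i<r)$
\emph{ample} if
\begin{equation}\label{eq:ample}
  \sum_{p\in\calS_i}\frac{1}{L_ip}\geq e^{-i}\qquad(0\leq i<r).
\end{equation}
The right-hand sides have sum less than $2$, whatever the value of $r$. The
following lemma is a variant of~\cite[Section~10]{BBMST} in which the
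moduli may be chosen before the residues.

\begin{lemma}\label{lem:split}
  If $(\calS_i)$ is ample, then there are integers $c_{i,p}$ such that
  \begin{equation*}
    d\parens[\Big]{\ZZ\setminus\bigcup_{i<r}\bigcup_{p\in\calS_i}
    (c_{i,p}+L_ip\ZZ)}\leq e^{-r}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $U_i$ be the set of integers missed by the classes with first index
  less than $i$. It is a union of classes modulo $L_i$. We choose the
  residues inductively so that $d(U_i)\leq e^{-i}$, starting from
  $U_0=\ZZ$.

  If $U_i$ is empty, any choice of the $c_{i,p}$ will do. Otherwise, for
  each $p\in\calS_i$, the set $U_i$ consists of $d(U_i)L_ip$ classes modulo
  $L_ip$. Choose one of these uniformly at random, independently for
  different $p$. By~\eqref{eq:ample}, a given element of $U_i$ is missed
  with probability
  \begin{equation*}
    \prod_{p\in\calS_i}\parens*{1-\frac{1}{d(U_i)L_ip}}
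    \leq\exp\parens*{-\frac{e^{-i}}{d(U_i)}}\leq\frac1e.
  \end{equation*}
  So some choice gives $d(U_{i+1})\leq d(U_i)/e$.
\end{proof}

\section{Choosing the moduli}

We will apply Lemma~\ref{lem:split} inside most of the progressions of
Lemma~\ref{lem:dirichlet}, for many values of $Q$ at once. The next lemma
says that the resulting moduli can be kept apart and inside $\Omega$. It is
essential that $\Gamma$ does not depend on $\delta$ or $r$.

\begin{lemma}\label{lem:select}
  Let $\Omega$ be a real Bohr set and let $G\geq 1$. There exists
  $\Gamma>1$ such that, for all $\delta\in(0,1)$ and $r\in\NN$, there are a
  ladder of height $r$ and a number $M_0\geq 1$ with the following
  property. For every $M\geq M_0$ and $J\in\NN$, one can find
  \begin{equation*}
    Q_k\in[M\Gamma^{k-1},M\Gamma^k]\quad\textrm{and}\quad
    \calG_k\subset\calB(Q_k,\delta)\qquad(1\leq k\leq J),
  \end{equation*}
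  and an ample family $(\calS_i(k,q,u))_{i<r}$ for each $k$ and each
  $(q,u)\in\calG_k$, such that
  \begin{enumerate}[label=\alph*)]
  \item the weights $w_k$ of the sets $\calB(Q_k,\delta)\setminus\calG_k$
    satisfy $w_1+\dots+w_J\leq\delta J$;
  \item the numbers
    \begin{equation}\label{eq:moduli}
      \frac{Q_k^2L_ip}{q}\qquad
      \parens*{k\leq J,\ (q,u)\in\calG_k,\ i<r,\ p\in\calS_i(k,q,u)}
    \end{equation}
    lie in $\Omega$, and those belonging to different quintuples
    $(k,q,u,i,p)$ differ by more than $G$.
  \end{enumerate}
\end{lemma}

\subsection{Two auxiliary estimates}

As usual, $e(t)=e^{2\pi\mathrm{i}t}$.

\begin{lemma}\label{lem:minorant}
  For every real Bohr set $\Omega$, there is a real-valued function
  \begin{equation*}
    F(t)=c+\sum_{\lambda\in\Lambda}c_\lambda e(\lambda t),
  \end{equation*}
  with $0<c\leq 1$ and $\Lambda\subset\RR\setminus\set{0}$ finite, such
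  that $F\leq\bone_\Omega$.
\end{lemma}

\begin{proof}
  Let $H$ be the closure of $\set{t\bw\bmod 1:t\in\RR}$ in
  $\TT^s=\RR^s/\ZZ^s$, with Haar probability measure $\mu_H$. The open ball
  $B$ of radius $\rho$ about $\bv$ meets $H$, so there is a continuous $f$
  with $0\leq f\leq\bone_B$ and $\int f\,d\mu_H>0$. By uniform
  approximation, there is a real trigonometric polynomial $g\leq f$ on
  $\TT^s$ with $\int g\,d\mu_H>0$. Put $F(t)=g(t\bw)$. The character
  $e(\inner{\bh,\cdot})$ is trivial on $H$ exactly when
  $\inner{\bh,\bw}=0$. Hence the constant term of $F$ is
  $\int g\,d\mu_H\in(0,1]$.
\end{proof}

\begin{lemma}\label{lem:intensity}
  For every measurable $\phi:[1,\infty)\to[0,\infty)$,
  \begin{equation*}
    \int_1^\infty\frac1Q\sum_{1\leq q\leq Q}\phi\parens*{\frac{Q^2}{q}}
    \frac{dQ}{Q}\leq\int_1^\infty\phi(t)\frac{dt}{t}.
  \end{equation*}
\end{lemma}

\begin{proof}
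  For each $q$, substitute $t=Q^2/q$. Then $Q=\sqrt{qt}$ and
  $dQ/Q=dt/(2t)$, and the condition $q\leq Q$ becomes $q\leq t$. The
  left-hand side equals
  \begin{equation*}
    \int_1^\infty\phi(t)\parens[\Big]{\frac{1}{2\sqrt t}
    \sum_{1\leq q\leq t}\frac{1}{\sqrt q}}\frac{dt}{t},
  \end{equation*}
  and the factor in parentheses is at most $1$.
\end{proof}

\subsection{The random selection}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
  Take $F$, $c$, and $\Lambda$ from Lemma~\ref{lem:minorant}, and define
  $\Gamma$ by
  \begin{equation*}
    \log\Gamma=\frac{1280G}{c}.
  \end{equation*}
  Let $M_0$ be larger than $2G$ and than $1/\abs{\lambda}$ for every
  $\lambda\in\Lambda$.

  Now let $\delta$ and $r$ be given, and let $\gamma\in(0,1)$ be a small
  number, to be fixed at the end. Implied constants may depend on
  $\Omega,G,\delta,r$, but not on $\gamma$, the ladder, $M$, or $J$. Since
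  the sum of the reciprocals of the primes diverges, we can choose
  $\calP_0,\dots,\calP_{r-1}$ one after another, consisting of primes
  greater than $1/\gamma$, so that
  \begin{equation*}
    H_i:=\sum_{p\in\calP_i}\frac1p\geq\frac{8L_i}{c\gamma}.
  \end{equation*}
  Then
  \begin{equation}\label{eq:theta}
    \theta_i:=\frac{8L_ie^{-i}}{cH_i}\leq\gamma e^{-i}
    \qquad\textrm{and}\qquad \gamma H_i\geq 1.
  \end{equation}

  Given $M\geq M_0$ and $J$, choose $Q_1,\dots,Q_J$ independently, with
  $Q_k$ distributed on $[M\Gamma^{k-1},M\Gamma^k]$ according to the
  probability measure $dQ/(Q\log\Gamma)$. A \emph{candidate} is a quintuple
  $(k,q,u,i,p)$ with
  \begin{equation*}
    1\leq k\leq J,\quad (q,u)\in\calB(Q_k,\delta),\quad 0\leq i<r,\quad
    p\in\calP_i,\quad p\nmid q.
  \end{equation*}
  Its \emph{modulus} is $Q_k^2L_ip/q$, and its \emph{rate} is $\theta_i$.
  We will sample the candidates at these rates and discard those that
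  collide.

  \medskip
  \noindent\emph{Step 1. A given point is rarely crowded.}
  For $x\in\RR$, let $D_k(x)$ be the sum of the rates of the candidates
  with first entry $k$ and modulus in $[x-G,x+G]$. Let
  $D(x)=D_1(x)+\dots+D_J(x)$. Note that $D_k(x)$ depends only on $x$ and
  $Q_k$.

  Fix $k$ and $i$. The fractions $p/q$ occurring in candidates are reduced
  and have denominators at most $Q_k$. So different pairs $(p,q)$ give
  fractions at least $Q_k^{-2}$ apart, and moduli at least $1$ apart. At
  most $2G+1\leq 3G$ such pairs contribute to $D_k(x)$, each with at most
  $5/\delta$ values of $u$. Summing over $i$ and using~\eqref{eq:theta},
  \begin{equation}\label{eq:sup}
    0\leq D_k(x)\leq\beta:=\frac{30G\gamma}{\delta}.
  \end{equation}
  We take $\gamma$ small enough that $\beta\leq 1/4$.

  Next, for fixed $x$, the bound~\eqref{eq:offsets} gives
  \begin{equation*}
    \EE D(x)\leq\frac{1}{\log\Gamma}\sum_{i<r}\theta_i\sum_{p\in\calP_i}
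    \int_1^\infty\sum_{1\leq q\leq Q}\frac{5Q}{q}\,
    \bone_{[x-G,x+G]}\parens*{\frac{Q^2L_ip}{q}}\frac{dQ}{Q}.
  \end{equation*}
  By Lemma~\ref{lem:intensity} with
  $\phi(t)=5t\,\bone_{[x-G,x+G]}(L_ipt)$, the integral is at most
  $10G/(L_ip)$. Therefore
  \begin{equation}\label{eq:mean}
    \EE D(x)\leq\frac{10G}{\log\Gamma}\sum_{i<r}\frac{\theta_iH_i}{L_i}
    =\frac{80G}{c\log\Gamma}\sum_{i<r}e^{-i}\leq\frac18.
  \end{equation}

  For fixed $k$ and $x$, the sum $\sum_{j\neq k}D_j(x)$ has independent
  terms and is independent of $Q_k$. By~\eqref{eq:sup}
  and~\eqref{eq:mean}, its mean is at most $1/8$ and its variance is at
  most $\beta/8$. If $D(x)>1/2$, then this sum exceeds $1/4$. So
  Chebyshev's inequality gives
  \begin{equation}\label{eq:crowded}
    \Pr\parens*{D(x)>\tfrac12\mid Q_k}\leq 8\beta.
  \end{equation}
  The bound is uniform in $x$, so it also holds when $x$ is a function of
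  $Q_k$.

  \medskip
  \noindent\emph{Step 2. Most denominators have many available primes.}
  Fix $k$. For $\delta Q_k<q\leq Q_k$, write $t_q=Q_k^2/q$. Say that
  $p\in\calP_i$ is \emph{available} for $(k,q,i)$ if
  \begin{equation*}
    p\nmid q,\qquad L_ipt_q\in\Omega,\qquad\textrm{and}\qquad
    D(L_ipt_q)\leq\tfrac12.
  \end{equation*}
  Put $T_i(y)=\sum_{p\in\calP_i}e(py)/p$. Since $\bone_\Omega\geq F$, we
  have
  \begin{equation}\label{eq:available}
    \sum_{p\textrm{ available}}\frac1p\geq cH_i-X_i(q),
  \end{equation}
  where
  \begin{equation*}
    X_i(q)=\sum_{\lambda\in\Lambda}\abs{c_\lambda}\,
    \abs{T_i(\lambda L_it_q)}+\sum_{p\mid q}\frac1p
    +\sum_{\substack{p\in\calP_i\\ D(L_ipt_q)>1/2}}\frac1p.
  \end{equation*}
  For nonnegative random quantities $X(q)$, define the average
  \begin{equation*}
    \inner{X}=\EE\brackets[\Big]{\frac{1}{Q_k}
    \sum_{\delta Q_k<q\leq Q_k}X(q)},
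  \end{equation*}
  so that $\inner{1}\leq 1$. We bound the averages of the three parts of
  $X_i$ in turn.

  With $N=M\Gamma^{k-1}$, every $t_q$ lies in $[N,N\Gamma/\delta]$. By
  Lemma~\ref{lem:intensity},
  \begin{equation*}
    \inner[\big]{\abs{T_i(\lambda L_it_q)}}\leq\frac{1}{\log\Gamma}
    \int_N^{N\Gamma/\delta}\abs{T_i(\lambda L_it)}\frac{dt}{t}.
  \end{equation*}
  The function $t\mapsto\abs{T_i(\lambda L_it)}$ has period
  $1/(\abs{\lambda}L_i)\leq N$. By Cauchy--Schwarz and Parseval, its mean
  over a period is at most $(\sum_p p^{-2})^{1/2}\leq 1$. Hence each
  interval $[Y,2Y]$ with $Y\geq N$ contributes at most $2$ to the integral,
  and the first part of $X_i$ has average $O(1)$.

  The second part has average at most $\sum_p p^{-2}\leq 1$, because at
  most $Q_k/p$ values of $q$ are divisible by $p$. The third part has
  average at most $8\beta H_i$, by~\eqref{eq:crowded}. Since
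  $\gamma H_i\geq 1$ and $\beta\ll\gamma$, we conclude that
  $\inner{X_i}\ll\gamma H_i$.

  Call $(k,q)$ \emph{good} if $X_i(q)\leq cH_i/2$ for every $i<r$. By
  Markov's inequality,
  \begin{equation}\label{eq:bad}
    \inner[\big]{\bone_{\set{(k,q)\textrm{ is not good}}}}\ll\gamma.
  \end{equation}

  \medskip
  \noindent\emph{Step 3. Sampling.}
  Given $Q_1,\dots,Q_J$, mark each candidate independently, with
  probability equal to its rate. \emph{Keep} a candidate if it is marked,
  its modulus $x$ lies in $\Omega$, and no other marked candidate has
  modulus in $[x-G,x+G]$. Let $\calS_i(k,q,u)$ be the set of $p$ for which
  $(k,q,u,i,p)$ is kept, and let $\calG_k$ consist of those
  $(q,u)\in\calB(Q_k,\delta)$ for which this family is ample. Then b) holds
  for every outcome, and it remains to find an outcome satisfying a).

  Condition on $Q_1,\dots,Q_J$. Fix $(q,u)\in\calB(Q_k,\delta)$ with
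  $(k,q)$ good, fix $i<r$, and put
  \begin{equation*}
    Z=\sum_{p\in\calS_i(k,q,u)}\frac1p.
  \end{equation*}
  If $p$ is available, then $(k,q,u,i,p)$ is kept with probability at least
  $\theta_i(1-D(L_ipt_q))\geq\theta_i/2$. So, by~\eqref{eq:available},
  \begin{equation*}
    \EE Z\geq\frac{\theta_i}{2}\cdot\frac{cH_i}{2}=2L_ie^{-i}.
  \end{equation*}
  As $p$ varies, the moduli $L_ipt_q$ are at least $t_q\geq M>2G$ apart.
  The events that the corresponding candidates are kept therefore depend on
  disjoint sets of marks, and are independent. Since every $p$ exceeds
  $1/\gamma$, it follows that $\Var Z\leq\gamma\,\EE Z$, and Chebyshev's
  inequality gives
  \begin{equation*}
    \Pr\parens*{Z<L_ie^{-i}}\leq\frac{4\gamma}{\EE Z}\leq 2e^r\gamma.
  \end{equation*}
  Thus $(q,u)\notin\calG_k$ with conditional probability at most
  $2re^r\gamma$.

  Now remove the conditioning. The pairs with a given $q$ have total weight
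  at most $5/Q_k$, so~\eqref{eq:bad} gives
  \begin{equation*}
    \EE w_k\leq 5\inner[\big]{\bone_{\set{(k,q)\textrm{ is not good}}}}
    +10re^r\gamma\ll\gamma.
  \end{equation*}
  Fix $\gamma$, in terms of $\Omega,G,\delta,r$ only, so that
  $\EE w_k\leq\delta$ for every $k$. This also fixes the ladder,
  independently of $M$ and $J$. Some outcome has
  $w_1+\dots+w_J\leq\delta J$, which is a).
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

It remains to give the blocks a common period and to choose the residues.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  By slightly decreasing the radius of $\Omega$, we obtain a real Bohr set
  $\Omega'$ and a number $\sigma\in(0,1/2]$ with
  $\Omega'+[-\sigma,\sigma]\subset\Omega$. Let $\Gamma$ be given by
  Lemma~\ref{lem:select} for $\Omega'$ and $G+1$. Then set
  \begin{equation*}
    \delta=\frac{\Gamma^{-A}}{14}\qquad\textrm{and}\qquad
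    r=\ceil{\log(1/\delta)},
  \end{equation*}
  and take the ladder and $M_0$ that the lemma provides. Put $L=L_r$ and
  $C=L/\delta$, and increase $M_0$ if necessary so that $M_0\geq C/\sigma$.
  Given $M$, $J$, and $\Pi$, take $Q_k$, $\calG_k$, and $\calS_i(k,q,u)$
  from the lemma. Write $V=M\Gamma^J$, so that $Q_k\leq V$ and
  $\Pi\geq V^4$. Since $2\leq L_ip\leq L$, the numbers~\eqref{eq:moduli}
  lie in $[2M,CV]$.

  \medskip
  \noindent\emph{The moduli.}
  Define
  \begin{equation*}
    P_k=\frac{\Pi}{\ceil{\Pi/Q_k^2}}.
  \end{equation*}
  From $Q_k^{-2}\leq P_k^{-1}\leq Q_k^{-2}+\Pi^{-1}$ we get
  \begin{equation}\label{eq:Pk}
    \max\set*{\frac12,\ 1-\frac{1}{V^2}}\leq\frac{P_k}{Q_k^2}\leq 1.
  \end{equation}
  Our moduli are the numbers $P_kL_ip/q$, indexed as in~\eqref{eq:moduli}.
  By~\eqref{eq:Pk}, they lie in $[M,CV]$, and each differs from the
  corresponding number~\eqref{eq:moduli} by at most $C/V\leq\sigma$. So
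  they lie in $\Omega$ and are $G$-separated, which is a). Also,
  \begin{equation*}
    \frac{L\Pi}{P_kL_ip/q}=q\cdot\frac{L}{L_ip}\cdot\frac{\Pi}{P_k}
  \end{equation*}
  is a product of three integers, which is b).

  \medskip
  \noindent\emph{The residues within a block.}
  Fix $k$. For each $(q,u)\in\calG_k$, apply Lemma~\ref{lem:split} to the
  ample family $(\calS_i(k,q,u))_{i<r}$ to obtain integers $c_{i,p}$, and
  form the sets
  \begin{equation*}
    u+\brackets*{-\frac12,\frac12}+\frac{P_k}{q}\parens*{c_{i,p}+L_ip\ZZ}
    \qquad(i<r,\ p\in\calS_i(k,q,u)).
  \end{equation*}
  Let $E_k$ be the union of all these sets, over all $(q,u)\in\calG_k$.

  Compare $E_k$ with the union in Lemma~\ref{lem:dirichlet} for $P=P_k$ and
  $Q=Q_k$. The member of that union indexed by $(q,u)$ consists of the unit
  intervals centered at $u+bP_k/q$ for $b\in\ZZ$. These centers have
  spacing $P_k/q$, and by~\eqref{eq:Pk} the number $q/P_k$ is at most twice
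  the weight of $(q,u)$. The members with $(q,u)\notin\calG_k$ therefore
  have total density at most $2w_k$. If $(q,u)\in\calG_k$, then $E_k$
  contains the interval indexed by $b$ for all $b$ outside a periodic set
  of density at most $e^{-r}\leq\delta$. Since $\calG_k$ has weight at most
  $5$, the intervals omitted in this way have total density at most
  $10\delta$. Together with Lemma~\ref{lem:dirichlet}, this gives
  \begin{equation}\label{eq:block}
    d(\RR\setminus E_k)\leq 12\delta+2w_k.
  \end{equation}

  \medskip
  \noindent\emph{Translating the blocks.}
  Each $E_k$ has period $L\Pi$. Choose $\tau_1,\dots,\tau_J$ independently
  and uniformly in $[0,L\Pi)$. The union of the sets $\tau_k+E_k$ is a real
  residue system $R(1/2,\ba,\bn)$ with the moduli described above. A fixed
  real number is uncovered with probability $\prod_k d(\RR\setminus E_k)$,
  so this product is the expected density of the uncovered set. By the
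  inequality of arithmetic and geometric means, \eqref{eq:block}, and
  part~a) of Lemma~\ref{lem:select},
  \begin{equation*}
    \prod_{k=1}^J d(\RR\setminus E_k)
    \leq\parens[\Big]{\frac1J\sum_{k=1}^J(12\delta+2w_k)}^J
    \leq(14\delta)^J=\Gamma^{-AJ}.
  \end{equation*}
  Some choice of the $\tau_k$ therefore satisfies c).
\end{proof}

\section{Proof of Theorem~\ref{thm:rogers}}

\begin{proof}[Proof of Theorem~\ref{thm:rogers}]
  Suppose that $\eps\leq 1/2$, and let $\bn\in\NN^\ell$ and
  $\ba\in\RR^\ell$. For $y\in[0,1)$, put
  $I(y)=\set{i:\norm{y-a_i}\leq\eps}$. The set of $m\in\ZZ$ with
  $y+m\in R(\eps,\ba,\bn)$ contains a residue class modulo $n_i$ for each
  $i\in I(y)$. Applying~\eqref{eq:rogers} and integrating over $y$ gives
  \begin{equation*}
    d(R(\eps,\ba,\bn))\geq
    \int_0^1 d\parens[\Big]{\bigcup_{i\in I(y)}n_i\ZZ}\,dy.
  \end{equation*}
  Each index $i$ belongs to $I(y)$ for a set of $y$ of measure $2\eps$. So
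  each element of $\bigcup_{i\leq\ell}n_i\ZZ$ belongs to
  $\bigcup_{i\in I(y)}n_i\ZZ$ for a set of $y$ of measure at least $2\eps$.
  The integral is therefore at least
  \begin{equation*}
    2\eps\,d\parens[\Big]{\bigcup_{i=1}^\ell n_i\ZZ}
    =d(R(\eps,\bzero,\bn)).
  \end{equation*}

  For the counterexamples, let $g>0$ be such that $s=2\eps/g$ lies in
  $(1,2]$, and take
  \begin{equation*}
    \bn=(6g,10g,15g)\qquad\textrm{and}\qquad\ba=(0,0,6g).
  \end{equation*}
  After division by $g$, both $R(\eps,\bzero,\bn)$ and $R(\eps,\ba,\bn)$
  are unions of intervals of length $s$. Modulo $30$, their centers are,
  respectively,
  \begin{equation*}
    0,6,10,12,15,18,20,24\qquad\textrm{and}\qquad 0,6,10,12,18,20,21,24.
  \end{equation*}
  All gaps between consecutive centers are at least $2$, except for the gap
  between $20$ and $21$. Hence
  \begin{equation*}
    d(R(\eps,\ba,\bn))=\frac{7s+1}{30}<\frac{8s}{30}
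    =d(R(\eps,\bzero,\bn)).
  \end{equation*}
  If $\eps>1/2$, we may take $g=\ceil{\eps}$, and then the moduli are
  integers. If real moduli are allowed, $g=\eps$ works for every $\eps>0$.
\end{proof}

\end{document}
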